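\documentclass[aps,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\parskip=\medskipamount
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ai}{{\rm Ai}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Chord detachment, Landau--Airy transition and Brownian motion near a partially permeable disc}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the problem of a stretched Brownian path which has its ends on a circle of radius $R$ and spends a prescribed fraction $\eta$ of its length $N\ll R^2$ inside the disc. For $N\propto R$, simulations by Gorsky, Nechaev and Valov indicated a change from $N^{1/3}$ to $N^{1/2}$ fluctuations at some critical $\eta$, which was interpreted as a BBP-like (Baik--Ben Arous--P\'ech\'e) transition. We prove that for antipodal ends the transition occurs exactly at $\eta=1/2$ and is of second order. We obtain the partition function up to a factor $1+o(1)$, uniformly through the transition, and the limit process in both phases and in the critical window. The critical law is not the BBP law: it describes a Brownian excursion whose area is coupled to a quartic Landau variable. The transition disappears if the ends are not antipodal, and in the canonical ensemble it is replaced by a first-order jump.
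\end{abstract}

\maketitle

\section{Introduction: Stretched paths and the BBP-like transition}

A Brownian path pressed against a curved wall fluctuates less than a free one. Ferrari and Spohn \cite{fs} proved that a directed bridge above a semicircle of radius $R$ stays at a distance of order $R^{1/3}$ from it, and they identified the limiting diffusion. The same diffusion governs area-tilted random walks \cite{isv}. For planar paths stretched around an impermeable disc, the exponent $1/3$ and the Airy profile were found in \cite{npsvv,vsn,ms,png}. A sticky impermeable disc was considered in \cite{fn}.

Gorsky, Nechaev and Valov \cite{gnv} made the disc partially permeable. They fixed the length $N=cR$ of the path and the fraction $\eta$ of monomers inside the disc. Their simulations suggest that the span $\Delta\sim N^\gamma$ has $\gamma=1/3$ below some value $\eta_{cr}$ and $\gamma=1/2$ above it. They interpreted this change as an analogue of the BBP transition \cite{bbp}, and asked for an analytic derivation. To our knowledge, the existence, position and order of the transition have not been established, and its critical law has not been found.

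Transitions caused by conditioning on an occupation time are known for drifted one-dimensional Brownian motion at long times \cite{nt,bss}. The mechanism here is different, and belongs to the geometrical optics of diffusion \cite{gf,ms}. A Landau description of a symmetry-breaking transition of optimal paths was developed for the KPZ equation in \cite{skm}. We use these ideas to find the optimal paths, and then control the fluctuations around them rigorously.

We treat the continuous Gaussian chain with its ends on the circle, and establish the following.
\begin{itemize}
\item[(i)] The path consists of one chord and at most two arcs. For antipodal ends the chord detaches from the diameter when $\eta$ falls below $\eta_{cr}=1/2$. A single integral gives the partition function on both sides of the transition and at it.
\item[(ii)] The exterior part of the path converges to the Ferrari--Spohn diffusion below $\eta_{cr}$, and to a Brownian excursion above it. For $N=cR$ the critical window has width $N^{-1/2}$. The limit in this window is an explicit law, which we call the Landau--Airy law.
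\item[(iii)] For ends at a fixed angle other than $\pi$, the exponent is $1/3$ at every $0<\eta<1$. In the canonical ensemble the whole range $0<\eta<8/\pi^2$ is skipped.
\end{itemize}

Section II collects the limit laws that we need. Section III defines the model and states the results, and Section IV derives them. Section V discusses their scope. Appendix A solves the variational problem, Appendix B computes the weight of the chord, and Appendix C bounds the remainder in the main reduction.

\section{Ferrari--Spohn scaling, Airy distribution and BBP transition}

Let $-a_1>-a_2>\dots$ be the zeros of the Airy function, so that $a_j\asymp j^{2/3}$. The Ferrari--Spohn diffusion ${\cal X}$ is the ground-state process of $-\frac12\partial_x^2+\frac x2$ on $x>0$ with the Dirichlet condition \cite{fs}. It is stationary, and
\be
d{\cal X}=\frac{\Ai'({\cal X}-a_1)}{\Ai({\cal X}-a_1)}\,dt+dW,\qquad
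{\bf P}({\cal X}(t)\in dx)=\frac{\Ai(x-a_1)^2}{\Ai'(-a_1)^2}\,dx .
\ee

Let ${\bf e}$ be the standard Brownian excursion on $[0,1]$, with law ${\bf P}_{ex}$. Its area has the Airy distribution, whose Laplace transform is \cite{darling,louchard}
\be
\Lambda(\lambda)={\bf E}\,e^{-\lambda\int_0^1{\bf e}}=\sqrt{2\pi}\,\lambda\,\Theta\big((2\lambda)^{2/3}\big),\qquad
\Theta(T)=\sum_{j\ge1}e^{-a_jT/2}.
\label{Lambda}
\ee
A relation between excursions of small area and the Ferrari--Spohn distribution was found in \cite{agranov}. Below, $C$ denotes a positive constant which may change from line to line. Comparing the sums with integrals for $T\le1$, and with their first terms for $T\ge1$, gives, with $T=(2\lambda)^{2/3}$,
\be
\sum_j a_je^{-a_jT/2}\le C\Big(1+\frac1T\Big)\Theta(T),\qquad
\Big|\frac{d\ln\Lambda}{d\ln\lambda}\Big|\le C(1+T),\qquad \Lambda\ge \frac{e^{-CT}}{C}.
\label{Lbounds}
\ee

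The BBP transition \cite{bbp} concerns the top eigenvalue of a spiked complex covariance matrix of size $n$. Its fluctuations are Tracy--Widom, of order $n^{-2/3}$, below a threshold, and Gaussian, of order $n^{-1/2}$, above it. The critical window has width $n^{-1/3}$, and in it the fluctuations are still of the Tracy--Widom order. The Tracy--Widom and BBP laws have support unbounded in both directions.

\section{Random paths near a partially permeable disc: phases and ensembles}

\subsection{Microcanonical ensemble and its partition function}

Consider a planar Brownian bridge of duration $N$, with unit diffusion variance per coordinate. It joins the points $A=R$ and $B=Re^{i(\pi-\phi)}$, where $0\le\phi<\pi$. The geometry of \cite{gnv} is $\phi=0$. Let $N_{in}$ be the time spent in the open disc of radius $R$, and let $N_{out}=N-N_{in}$. Fix $h>0$ and put
\be
\eps=\frac N{R^2},\qquad {\cal E}=\Big\{0\le\eta N-N_{in}<h\frac{N^2}{R^2}\Big\},\qquad Z={\bf P}({\cal E}).
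\ee
The microcanonical ensemble is the bridge conditioned on ${\cal E}$. For $N=cR$ and $h=c^{-2}$ this fixes $N_{in}$ to within one monomer.

All limits are taken as $\eps\to0$. The parameters $\eta$ and $\phi$ may depend on $\eps$, provided that they converge to some $\eta_0\in(0,1)$ and $\phi_0\in[0,\pi)$. Our asymptotic formulae are therefore uniform on compact sets of $(\eta,\phi)$.

We call the longest excursion inside the disc the \emph{chord}. The order parameter $u$ is the total signed polar angle swept by the path before and after the chord. Its Landau function is
\be
\Psi(u)=\frac{1+\cos(u+\phi)}{\eta}+\frac{u^2}{2(1-\eta)}-(1+\cos\phi),\qquad I=\min_u\Psi(u).
\label{Psi}
\ee
The first term is the stretching energy of the chord and the second is that of the arcs. Appendix A shows that $\Psi$ has exactly one minimizer $u_*\ge0$. It lies in $[0,\pi-\phi)$ and obeys the refraction law
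\be
\frac{\sin(u_*+\phi)}{\eta}=\frac{u_*}{1-\eta}.
\label{snell}
\ee
It vanishes if and only if $\phi=0$ and $\eta\ge1/2$. Define
\be
k=\frac{1+\cos(u_*+\phi)}{\eta},\qquad b=\frac{u_*^2}{(1-\eta)k}=u_*\tan\frac{u_*+\phi}{2}.
\label{kb}
\ee

\begin{theorem}
The partition function is
\be
Z=(1+o(1))\,\eps\,{\cal N}\int_{-\infty}^{\infty}e^{-\Psi(u)/\eps}\,
\Lambda\Big(\frac{u^2}{\sqrt{(1-\eta)\eps}}\Big)du,\qquad
{\cal N}=\frac{4(2+b)e^{b}\,(1-e^{-hk^2/2})}{\pi\eta(1-\eta)^2k^3}.
\label{main}
\ee
Given ${\cal E}$, the law of $u$ is within $o(1)$ in total variation of the normalized integrand. In particular, $-\eps\ln Z=I+o(1)$.
\end{theorem}

For antipodal ends the free energy is
\be
I=\begin{cases}\dfrac2\eta-2, & \eta\ge\frac12,\\[3mm]
(u_*+\sin u_*)\Big(\cot\dfrac{u_*}2+\dfrac{u_*}2\Big)-2,\quad \eta=\dfrac{\sin u_*}{u_*+\sin u_*}, & \eta<\frac12 .\end{cases}
\label{I}
\ee
The critical value has a simple origin. Sliding by a small angle $u$ costs $u^2/2(1-\eta)$, while the shorter chord saves $u^2/2\eta$. Just below $\eta=1/2$,
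\be
u_*^2\simeq24\big(\tfrac12-\eta\big),\qquad I-\Big(\frac2\eta-2\Big)\simeq-48\big(\tfrac12-\eta\big)^2 .
\label{near}
\ee
Thus $I'$ is continuous, while $I''$ jumps from $-64$ to $32$ as $\eta$ increases through $1/2$. The transition is of second order.

At $\phi=0$ and fixed $\eta\ne1/2$, Laplace's method turns \eq{main} into
\be
Z\simeq\eps\,{\cal N}e^{-I/\eps}\times
\begin{cases}\sqrt{\dfrac{2\pi\eps\,\eta(1-\eta)}{2\eta-1}}, & \eta>\frac12,\\[4mm]
\dfrac{4\pi u_*^2}{\sqrt{(1-\eta)\Psi''(u_*)}}\exp\Big(-\dfrac{a_1u_*^{4/3}}{[2(1-\eta)\eps]^{1/3}}\Big), & \eta<\frac12 .\end{cases}
\ee
The last exponential is the analogue of the creeping correction to the heat kernel outside a convex obstacle \cite{hsu}.

\subsection{Shape and fluctuations of the path}

Let $\xi\in[0,1]$ be the fraction of $N_{out}$ that elapses before the chord.

\begin{theorem}
Given ${\cal E}$, with probability tending to one the path stays within $o(R)$ of the following curve: an arc of angle $\xi u$, a straight chord, and an arc of angle $(1-\xi)u$. The chord takes time $\eta N$, and the arcs are run at one constant angular velocity. Moreover, $|u|-u_*\to0$ in probability, and the law of $\xi$ converges to
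\be
\frac{\delta_0+\delta_1+b\,d\xi}{2+b},
\label{xi}
\ee
where $b$ is evaluated at $(\eta_0,\phi_0)$.
\end{theorem}

When $u_*$ stays positive, the position of the chord remains random on the macroscopic scale. The span must therefore be measured on the exterior part of the path. Remove all excursions inside the disc, and let $X(t)$, $0\le t\le N_{out}$, be the distance of the remaining path from the circle.

\begin{theorem}
Given ${\cal E}$, the following limits hold in law, for the topology of locally uniform convergence.

(a) Suppose that $u_*/\eps^{1/4}\to\infty$. This includes every fixed $\phi>0$, and also $\phi=0$ with $(\frac12-\eta)/\sqrt\eps\to\infty$. Then, for each $\alpha\in(0,1)$,
\be
\frac{X(\alpha N_{out}+\Delta^2t)}{\Delta}\Rightarrow{\cal X}(t),\qquad
\Delta=\Big(\frac{(1-\eta)^2N^2}{2u_*^2R}\Big)^{1/3}.
\label{Delta}
\ee

(b) Suppose that $\eta=\frac12+\omega\eps^{1/2}$ and $\phi=\zeta\eps^{3/4}$, with $\omega\in\mathbb R$ and $\zeta\ge0$ fixed. Then the pair $\big(u/\eps^{1/4},\,X(N_{out}\,\cdot)/\sqrt{N_{out}}\big)$ converges to the pair $(y,{\bf e})$ with law proportional to
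\be
\exp\Big(2\zeta y-4\omega y^2-\frac{y^4}{12}-\sqrt2\,y^2\int_0^1{\bf e}(t)\,dt\Big)\,dy\;{\bf P}_{ex}(d{\bf e}).
\label{LA}
\ee

(c) Suppose that $\phi=0$ and $(\eta-\frac12)/\sqrt\eps\to\infty$. Then $X(N_{out}\,\cdot)/\sqrt{N_{out}}$ converges to the standard Brownian excursion. The order parameter $u$ is asymptotically independent of it and Gaussian, with mean zero and variance $\eps\eta(1-\eta)/(2\eta-1)$.
\end{theorem}

\subsection{The critical point and the BBP analogy}

Take $N=cR$ and $\phi=0$. Theorem 3 proves, for the Brownian chain, the two scaling laws proposed in \cite{gnv}:
\be
\gamma=\tfrac13\quad\text{for }0<\eta<\tfrac12,\qquad \gamma=\tfrac12\quad\text{for }\tfrac12\le\eta<1 .
\ee
The critical value does not depend on $c$. By \eq{near} and \eq{Delta}, as the critical point is approached from below and outside the window,
\be
\Delta\simeq\Big(\frac{c\,N}{192\,(\frac12-\eta)}\Big)^{1/3}.
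\ee
Hence $\frac12-\eta=N^{-\theta}$, with $0<\theta<\frac12$, gives $\gamma=(1+\theta)/3$. Every exponent between $1/3$ and $1/2$ occurs.

Equation \eq{LA} is the Landau--Airy law. Here $\omega$ is the reduced temperature, and the misalignment $\zeta$ of the ends is the external field. In the window, the partition function is
\be
Z\simeq\frac{1-e^{-8h}}{\pi}\,\eps^{5/4}e^{-2(1-\eta)/(\eta\eps)}\int_{-\infty}^\infty e^{2\zeta y-4\omega y^2-y^4/12}\,\Lambda(\sqrt2\,y^2)\,dy .
\ee

The transition shares the exponents $1/3$ and $1/2$ with the BBP transition, but it is not in the BBP class. The window has width $N^{-1/2}$ rather than $N^{-1/3}$. The critical span is of the order found in the Gaussian phase, whereas at the BBP point it is of the Tracy--Widom order. Finally, in all three regimes of Theorem 3 the limit of $X(\alpha N_{out})$ is nondegenerate and lives on a half-line. By the convergence of types theorem, no other centering and scaling of it can produce a Tracy--Widom or BBP law.

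\subsection{Canonical ensemble}

Let $\phi=0$. Replace the conditioning by the weight $\exp(-gN_{in}R^2/N^2)$ with $g>0$. For $N=cR$ this is an energy $g/c^2$ per monomer inside the disc. Then, in probability,
\be
\frac{N_{in}}N\to\begin{cases}\min\big(1,\sqrt{2/g}\,\big), & g<\pi^4/32,\\ 0, & g>\pi^4/32 .\end{cases}
\label{can}
\ee
To prove this, note that $N_{in}/N$ obeys a large deviation principle with rate $I$, extended to $[0,1]$ by continuity. The upper bound follows from Lemma 1 below and the lower bound from Theorem 1. By Varadhan's lemma, $N_{in}/N$ concentrates on the minimizers of $I(\eta)+g\eta$.

Equations \eq{Psi}--\eq{kb} give $I'=-k^2/2$. For $\eta<1/2$ we have $k=1+\cos u_*+u_*\cot(u_*/2)$, which decreases with $u_*$ and so increases with $\eta$. Hence $I$ is strictly concave on $(0,\frac12)$. It remains to compare $I(0)=\pi^2/2-2$ with the minimum of $2/\eta-2+g\eta$ on $[\frac12,1]$. They coincide at $g=\pi^4/32$, where the minimizer is $\eta=8/\pi^2$. This proves \eq{can}.

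The two ensembles are thus inequivalent. The critical point and the whole range $0<\eta<1/2$ are reached only at fixed $\eta$.

\section{Reduction to the Airy operator with a Robin boundary}

We now rescale so that the radius is $1$ and the duration is $\eps$. Put $s_0=\eta\eps$ and $\tau_0=(1-\eta)\eps$. The plan is to cut out the chord and integrate out the short excursions into the disc. What remains is a one-dimensional particle in a linear potential near a partially absorbing wall.

\subsection{Localization near the optimal paths}

\begin{lemma}
Consider paths ${\bf r}:[0,1]\to\mathbb R^2$ from $A$ to $B$ that spend time at most $\eta$ in the open unit disc. The minimum of $S=\frac12\int|\dot{\bf r}|^2-(1+\cos\phi)$ over these paths is $I$. The minimizers are exactly the curves of Theorem 2, with $u$ a minimizer of $\Psi$ and any $\xi\in[0,1]$.
\end{lemma}

The proof is in Appendix A. Let ${\cal U}$ be a small closed neighbourhood of the minimizers of $\Psi$ at $(\eta_0,\phi_0)$. Let $\delta>0$ be the small constant fixed in Appendix C. Define ${\cal G}$ as the event that ${\cal E}$ holds, the chord lasts $s>s_0/2$, the rest of the path stays within $\delta$ of the circle, and $u\in{\cal U}$.

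A path in ${\cal E}$ which is close enough to a minimizer lies in ${\cal G}$. Indeed, one of its inside excursions covers nearly all the time of the optimal chord. That excursion cannot extend much further, because the total inside time is at most $s_0$.

By Schilder's theorem \cite{dz}, the bridge obeys a large deviation principle with speed $1/\eps$ and good rate function $S$. The constraint sets of Lemma 1 are closed by Fatou's lemma, and they decrease to the set at $\eta_0$ as $\eta\downarrow\eta_0$. Hence the part of ${\cal E}$ outside any fixed neighbourhood of the minimizers has probability at most $e^{-(I+1/C)/\eps}$. In particular,
\be
{\bf P}({\cal E}\setminus{\cal G})\le e^{-(I+1/C)/\eps}.
\label{loc}
\ee

\subsection{Cutting out the chord}

Let $G_t$ be the free heat kernel of $\frac12\nabla^2$, and $G^D_t$ its Dirichlet kernel in the disc. An inside excursion of duration $s$ between boundary points ${\bf p},{\bf p}'$ has weight
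\be
{\cal C}_s({\bf p},{\bf p}')=\tfrac14\,\partial_{n}\partial_{n'}G_s^D({\bf p},{\bf p}'),
\ee
where $n,n'$ are the inward normals. The pieces before and after it are free bridges. This is the standard path decomposition \cite{ak}. To obtain it, write the sum over excursions as $\int dt\,{\bf 1}\{|{\bf r}(t)|<1\}/s(t)$, where $s(t)$ is the duration of the excursion straddling $t$. Then apply the Markov property at $t$ and at the two exit times, whose densities are $\frac12\partial_nG^D$, and use the Chapman--Kolmogorov equation.

\begin{lemma}
As $s\to0$, uniformly for $|{\bf p}-{\bf p}'|$ bounded away from zero,
\be
{\cal C}_s({\bf p},{\bf p}')=(1+o(1))\Big(\frac{|{\bf p}-{\bf p}'|^2}{2s}\Big)^2G_s({\bf p},{\bf p}').
\ee
\end{lemma}

Boundary asymptotics of the heat kernel of a ball were studied in \cite{serafin}. Appendix B gives a direct proof of the form that we need.

Write the radii of the two remaining pieces as $1+x_1(t)$ and $1+x_2(t)$. Let $\nu=\int_0^\infty dt\,w^t$, where $w^t$ is the one-dimensional Brownian bridge measure from $0$ to $0$ with duration $t$ and mass $(2\pi t)^{-1/2}$. With time integrals running over both pieces, define
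\be
\tau=\int{\bf 1}_{x>0}\,dt,\quad \sigma=\int{\bf 1}_{x<0}\,dt,\quad {\cal A}=\int x_+\,dt,\quad H=\int\frac{dt}{(1+x)^2},\quad w=\tau-\tau_0 .
\ee
The event ${\cal E}$ reads $0\le w<h\eps^2$, and the chord lasts $s=s_0-\sigma-w$.

The radius is a two-dimensional Bessel process. Each piece starts and ends at radius $1$, so the Girsanov density with respect to $\nu\otimes\nu$ is $e^{H/8}$. Given the radii, the two angular increments are independent Gaussians, and their sum $u$ has variance $H$ \cite{ry}. The ends of the chord satisfy $|{\bf p}-{\bf p}'|^2=2(1+\cos(u+\phi))$, so ${\cal C}_s$ depends on the angles only through $u$. On ${\cal G}$ the chord is the only inside excursion longer than $s_0/2$. The exact law of $(u,x_1,x_2)$ on ${\cal G}$ is therefore
\be
\frac{{\cal C}_s}{G_\eps(A,B)}\,\frac{e^{H/8-u^2/2H}}{\sqrt{2\pi H}}\;du\,\nu(dx_1)\,\nu(dx_2).
\label{exact}
\ee

For $u\in{\cal U}$ put
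\be
F=\frac{u^2}{\tau_0^2},\qquad v^2=\frac{2(1+\cos(u+\phi))}{s_0^2},\qquad \kappa^2=v^2-F,\qquad \Xi=F{\cal A}+\frac{\kappa^2\sigma}2 .
\ee
By \eq{snell}, $\kappa=k/\eps$ at $u=u_*$. We choose ${\cal U}$ so small that $\kappa\asymp1/\eps$ throughout it.

Now apply the identity $t_0^2/t=t_0+(t_0-t)+(t_0-t)^2/t$ to $(t_0,t)=(\tau_0,H)$ and to $(s_0,s)$. This gives, exactly,
\be
\frac{u^2}{2H}+\frac{1+\cos(u+\phi)}{s}-\frac{1+\cos\phi}{\eps}=\frac{\Psi(u)}\eps+\frac{\kappa^2w}2+\Xi-Y_1+Y_2,
\ee
where
\be
Y_1=F\int\Big[x_+-\frac{1-(1+x)^{-2}}2\Big]dt,\qquad Y_2=\frac{F(\tau_0-H)^2}{2H}+\frac{v^2(\sigma+w)^2}{2s}.
\ee
By Lemma 2, the measure \eq{exact} restricted to ${\cal G}$ equals $\rho\,{\bf Q}$, with
\be
d{\bf Q}={\bf 1}_{u\in{\cal U}}\,\frac{(1+\cos(u+\phi))^2}{\eta s_0^2\sqrt{2\pi\tau_0}}\,e^{-\Psi(u)/\eps}\,du\;
{\bf 1}_{0\le w<h\eps^2}\,e^{-\kappa^2w/2-\Xi}\,\nu(dx_1)\nu(dx_2),
\label{Q}
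\ee
\be
\rho=(1+o(1))\,{\bf 1}_{\cal G}\,e^{H/8}\Big(\frac{\tau_0}H\Big)^{1/2}\Big(\frac{s_0}s\Big)^3e^{Y_1-Y_2}.
\label{rho}
\ee
We write ${\bf Q}_u$ for the probability measure obtained from ${\bf Q}$ by fixing $u$.

\subsection{The Robin problem}

We use standard excursion theory \cite{ry}. Under $\nu$, the local time $L$ at zero has Lebesgue measure as its law. Given $L$, the positive and negative excursions form independent Poisson processes, each with duration intensity $L\,(8\pi t^3)^{-1/2}dt$. Integrating out the negative excursions with the weight $e^{-\kappa^2\sigma/2}$ produces $e^{-\kappa L/2}$.

Hence, under $e^{-\Xi}\nu$, the positive part of one piece is a Feynman--Kac bridge from $0$ to $0$ of the operator
\be
{\cal H}=-\tfrac12\partial_x^2+Fx\quad\text{on }x>0,\qquad \psi'(0)=\kappa\psi(0).
\ee
Its mass at duration $\tau$ is $q(\tau)=e^{-\tau{\cal H}}(0,0)$. At $F=0$ one has $\int_0^\infty q\,d\tau=2/\kappa$. Two pieces are equivalent to one piece with a point marked in local time, so their mass at total duration $\tau$ is
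\be
M(\tau)=(q*q)(\tau)=-2\,\partial_\kappa q(\tau).
\ee

\begin{lemma}
Let $0\le F\le C\eps^{-2}$, $\kappa\asymp\eps^{-1}$ and $\tau\asymp\eps$. Put $\beta=F\tau/\kappa$, which is bounded. Then, uniformly,
\be
q(\tau)=(1+o(1))\frac{2e^\beta\Lambda(F\tau^{3/2})}{\kappa^2\sqrt{2\pi\tau^3}},\qquad
M(\tau)=(1+o(1))\frac{4(2+\beta)e^\beta\Lambda(F\tau^{3/2})}{\kappa^3\sqrt{2\pi\tau^3}}.
\label{qM}
\ee
\end{lemma}

\emph{Proof.} For $F>0$ put $\ell=(2F)^{-1/3}$, $K=\kappa\ell$ and $T=\tau/\ell^2$. Then
\be
K\ge\eps^{-1/3}/C,\qquad T\le C\eps^{-1/3},\qquad K^2T\asymp1/\eps,\qquad \beta=T/2K .
\ee
In units $\ell=1$ the eigenvalues of ${\cal H}$ are $z_j/2>0$. The normalized eigenfunctions $\psi_j$ are proportional to $\Ai(x-z_j)$, where $\Ai'(-z_j)=K\Ai(-z_j)$. Differentiate this relation in $K$, and use $\int_{-z}^\infty\Ai^2=\Ai'(-z)^2+z\Ai(-z)^2$. The result is
\be
\frac{dz_j}{dK}=\psi_j(0)^2=\frac1{K^2+z_j}.
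\ee
Since $z_j\uparrow a_j$ as $K\to\infty$, integration gives
\be
\frac1K-\frac{a_j}{3K^3}\le a_j-z_j\le\frac1K .
\label{zj}
\ee
The spectral expansions are
\be
q=\frac1\ell\sum_j\frac{e^{-z_jT/2}}{K^2+z_j},\qquad
M=\sum_j\frac{e^{-z_jT/2}}{(K^2+z_j)^2}\Big(T+4K+\frac2{K^2+z_j}\Big).
\ee
By \eq{zj}, their $j$th terms equal $e^{\beta-a_jT/2}$ times $1/(\ell K^2)$ and $(4+2\beta)/K^3$ respectively, with relative error $O(a_j/K^2)$. By \eq{Lbounds}, the relative error of the sums is $O(K^{-2}(1+1/T))=O(\eps^{2/3})$. Equation \eq{Lambda} now gives \eq{qM}. The case $F=0$ follows by monotone convergence. $\square$

\subsection{The partition function}

\begin{lemma}
Uniformly in $u\in{\cal U}$, the mean of $|\rho-1|$ under ${\bf Q}_u$ tends to zero.
\end{lemma}

This is proved in Appendix C. It shows that ${\bf P}({\cal G})$ is asymptotic to the mass of ${\bf Q}$.

\emph{Proof of Theorem 1.} By Lemma 3 and \eq{Lbounds}, $M(\tau_0+w)=(1+o(1))M(\tau_0)$ for $0\le w<h\eps^2$. The density of $u$ under ${\bf Q}$ is therefore asymptotic to
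\be
\frac{(1+\cos(u+\phi))^2}{\eta s_0^2\sqrt{2\pi\tau_0}}\;\frac{2(1-e^{-h\eps^2\kappa^2/2})}{\kappa^2}\;
\frac{4(2+\beta)e^\beta}{\kappa^3\sqrt{2\pi\tau_0^3}}\;e^{-\Psi(u)/\eps}\Lambda\Big(\frac{u^2}{\sqrt{\tau_0}}\Big).
\ee
On ${\cal U}$ we have $e^{-C\eps^{-1/3}}\le\Lambda\le1$, so this density concentrates at the minimizers of $\Psi$. There $\eps\kappa\to k$ and $\beta\to b$, and the first three factors reduce to $\eps{\cal N}$. Extending the integral from ${\cal U}$ to $\mathbb R$ makes an exponentially small relative change. In particular ${\bf P}({\cal G})=e^{-(I+o(1))/\eps}$, so \eq{loc} is negligible. $\square$

The same argument shows that the law of $(u,x_1,x_2)$ given ${\cal E}$ is within $o(1)$ in total variation of the normalized measure ${\bf Q}$. We may thus work under ${\bf Q}$ from now on.

\subsection{The position of the chord}

\emph{Proof of Theorem 2.} The statements about the shape and about $|u|$ follow from Section IV\,A and Theorem 1. Given $u$ and $\tau$, the variable $\xi$ has density $\tau q(\xi\tau)q((1-\xi)\tau)/M(\tau)$.

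The function $q$ is decreasing. Hence the event $\xi\tau<\eps^{7/4}$ has probability at least
\be
\frac{q(\tau)}{M(\tau)}\int_0^{\eps^{7/4}}q(t)\,dt .
\ee
Rescale space by $\kappa$ and time by $\kappa^2$. Since $F/\kappa^3\to0$ and $\kappa^2\eps^{7/4}\to\infty$, the integral is $(1+o(1))\,2/\kappa$. By \eq{qM}, the bound tends to $1/(2+b)$. The same holds at $\xi=1$. If $b=0$, this finishes the proof.

If $b>0$, then $T\to\infty$ and only the first term of $\Theta$ matters. Substituting \eq{qM}, we find that the density tends to $b/(2+b)$ for each $0<\xi<1$. These three contributions add up to one, which proves \eq{xi}. $\square$

\subsection{The three fluctuation regimes}

\emph{Proof of Theorem 3(a).} We first show that $|u|/u_*\to1$. Let $f(u)$ be the integrand in \eq{main}, and put $P=u_*^2/\sqrt\eps\to\infty$. By Appendix A, the range $|u|>\pi-\phi$ is negligible, and $f(-u)\le f(u)$ for $0\le u\le\pi-\phi$. Fix a small $\theta>0$.

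Compare $u\in[0,(1-2\theta)u_*]$ with any $u'\in[(1-\theta)u_*,u_*]$. Compare $u\in[(1+2\theta)u_*,\pi-\phi]$ with $u'=u-\theta u_*$. In both cases the convexity bound \eq{convex} gives $\Psi(u)-\Psi(u')\ge\theta^2u_*^4/C$. The function $\Lambda$ is decreasing, and $e^{-C\lambda}\le\Lambda(\lambda)\le1$ by Jensen's inequality. Therefore
\be
f(u)/f(u')\le\exp(CP-\theta^2P^2/C)\to0,
\ee
and both ranges of $u$ have vanishing probability. It follows that $T\to\infty$ and $R\ell/\Delta\to1$ in probability.

Now use units $\ell=1$, and condition on $u$, $\tau$ and $\xi$. The law \eq{xi} has no atom at $\alpha$. So, with probability tending to one, the interval $[\alpha T-t,\alpha T+t]$ lies in one of the two Robin bridges, at distances $T',T''\to\infty$ from its ends. On this interval the law of $X$ is proportional to the Feynman--Kac measure of ${\cal H}$, with endpoint weights $f_{T'}$ and $f_{T''}$, where
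\be
f_{T'}=\sum_je^{-(z_j-z_1)T'/2}\,\frac{\psi_j(0)}{\psi_1(0)}\,\psi_j .
\ee
We have $|\psi_j(0)|\le|\psi_1(0)|$, and $z_j-z_1\ge a_j-a_1-1/K$ by \eq{zj}. Hence both weights converge in $L^2$ to $\Ai(x-a_1)/\Ai'(-a_1)$, and the total mass tends to $e^{-a_1t}$.

Paths that avoid zero carry the Dirichlet Feynman--Kac measure, which does not depend on $K$. This part converges in total variation to $e^{-a_1t}$ times the law of ${\cal X}$ on $[-t,t]$. It exhausts the total mass, which proves \eq{Delta}. $\square$

\emph{Proof of Theorem 3(b) and (c).} We first find the law of $X$ given $u$ and $\tau$, when $F\tau^{3/2}\to\lambda<\infty$.

Begin with $F=0$. Cutting one positive excursion out of $x_1$ or $x_2$ leaves three pieces, each with the measure $e^{-\kappa^2\sigma/2}\nu$. Require these pieces to have duration below $\eps^{7/4}$ and height below $\eps^{3/4}$. By Brownian scaling, each still has mass $(1+o(1))\,2/\kappa$. The excursion cut out is then the unique long one, and such configurations have mass
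\be
(1+o(1))\;2\Big(\frac2\kappa\Big)^3\frac1{\sqrt{8\pi\tau^3}}=(1+o(1))\frac8{\kappa^3\sqrt{2\pi\tau^3}} .
\ee
By \eq{qM}, this is asymptotically all of $M(\tau)$. Hence $X(\tau\,\cdot)/\sqrt\tau$ converges to ${\bf e}$.

The weight $e^{-F{\cal A}}$ is a bounded continuous functional of the rescaled path. For general $\lambda$, the limit law is therefore
\be
\Lambda(\lambda)^{-1}e^{-\lambda\int_0^1{\bf e}}\,{\bf P}_{ex}(d{\bf e}).
\label{tilt}
\ee

In case (b), put $u=\eps^{1/4}y$. Taylor expansion gives
\be
\frac{\Psi(u)-\Psi(0)}\eps\to4\omega y^2-2\zeta y+\frac{y^4}{12},\qquad \frac{u^2}{\sqrt{\tau_0}}\to\sqrt2\,y^2 .
\ee
For $|u|\le\pi$ the first ratio is at least $y^4/C-C(y^2+|y|)$, because $\cos u-1+u^2/2\ge u^4/C$ there. The range $|u|>\pi$ is negligible. Dominated convergence in Theorem 1 gives the limit law of $y$, and multiplying it by \eq{tilt} gives \eq{LA}.

In case (c), let $V=\eps\eta(1-\eta)/(2\eta-1)$, which is $o(\sqrt\eps)$. For all $u$,
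\be
0\le\frac{\Psi(u)-\Psi(0)}\eps-\frac{u^2}{2V}\le\frac{u^4}{24\eta\eps}.
\ee
By dominated convergence, $u/\sqrt V$ tends to a standard Gaussian. Hence $F\tau^{3/2}\to0$, and \eq{tilt} applies with $\lambda=0$. $\square$

\section{Conclusion}

For Brownian paths, the transition observed in \cite{gnv} is a breaking of reflection symmetry. At $\eta=1/2$ the exterior part of the path starts to slide along the circle. The sliding presses it against the disc with the force $F\propto u^2$, and this changes the exponent from $1/2$ to $1/3$. At the critical point $u\sim\eps^{1/4}$, which is exactly the size at which the force competes with thermal fluctuations. This is why the Landau variable and the excursion area stay coupled in \eq{LA}.

The chains simulated in \cite{gnv} are discrete, have bonds of random length with unit mean, and end slightly outside the disc. Our proofs do not cover these variations, and for non-Gaussian bonds $\eta_{cr}$ may depend on $c$. The crossover was located in \cite{gnv} near $\eta=0.3$--$0.4$, for $R=50$ and $N=200$. At that size the window scale is $\sqrt\eps\approx0.28$, so the data cannot resolve the limiting critical point.

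It would be interesting to know whether \eq{LA} is universal for discrete chains and for other convex obstacles. The ``fish'' geometry and the gravitational interpretation proposed in \cite{gnv} are not addressed here.

\appendix

\section{The Landau function and the optimal paths}

For $0\le u\le\pi-\phi$ we have $\Psi(-u)-\Psi(u)=2\sin u\sin\phi/\eta\ge0$. For $|u|>\pi-\phi$ we have $\Psi(u)\ge\Psi(\pi-\phi)+\frac12[u^2-(\pi-\phi)^2]$. It is thus enough to minimize over $[0,\pi-\phi]$.

On this interval $\Psi$ is uniformly convex as a function of $u^2$:
\be
\frac{d^2\Psi}{d(u^2)^2}=\frac1{4\eta u^3}\Big(\sin\phi+\int_0^ut\sin(t+\phi)\,dt\Big)\ge\frac1{48\pi}.
\label{convex}
\ee
Here we used that the integrand is nonnegative, and that $\sin(t+\phi)\ge\sin t\ge2t/\pi$ for $t\le u/2$. So $u_*$ is unique, and hence continuous in $(\eta,\phi)$. Since $\Psi'(\pi-\phi)>0$, we have $u_*<\pi-\phi$.

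If $\phi>0$, then $\Psi'(0)<0$, so $u_*>0$. If $\phi=0$, the derivative of $\Psi$ in $u^2$ at zero has the sign of $2\eta-1$, so $u_*>0$ exactly when $\eta<1/2$. In all cases \eq{snell} holds. The envelope theorem gives $\partial_\eta I=-k^2/2<0$.

\emph{Proof of Lemma 1.} Project the path onto the closed disc. This preserves the inside time, and it strictly lowers $S$ if the path leaves the closed disc. Then replace every inside excursion by the straight segment run at constant speed. This does not increase the inside time, and it strictly lowers $S$ unless nothing changes.

The resulting path has chords of angles $\theta_i\in(0,\pi]$, with total duration $\eta'\le\eta$. It travels a length $L$ on the circle, and $L+\sum\theta_i\ge\pi-\phi$. Put
\be
\theta=\min\Big(\sum\theta_i,\,\pi-\phi\Big),\qquad u=\pi-\phi-\theta\le L .
\ee
By concavity, $\sum2\sin(\theta_i/2)\ge2\sin(\theta/2)$. The inequality is strict if there are two or more chords, or if some $\theta_i>\theta$. For $\eta'>0$, the Cauchy--Schwarz inequality gives
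\be
S\ge\frac{(2\sin\frac\theta2)^2}{2\eta'}+\frac{u^2}{2(1-\eta')}-(1+\cos\phi)\ge I(\eta')\ge I(\eta).
\ee
For $\eta'=0$ we get $S\ge\frac12(\pi-\phi)^2-(1+\cos\phi)\ge I(0+)>I(\eta)$.

Equality requires $\eta'=\eta$, a single chord, $L=u=u_*$, and constant speeds on the chord and on the arcs. Since then $L+\theta=\pi-\phi$, the path follows a shortest arc from $A$ to $B$ without backtracking. Conversely, every such curve has $S=I$. $\square$

\section{The weight of the chord}

\emph{Proof of Lemma 2.} Let $m_t({\bf z},{\bf p})=\frac12\partial_nG^D_t({\bf p},{\bf z})$, and let $d=({\bf z}-{\bf p})\cdot n$. The disc lies in its tangent half-plane at ${\bf p}$, so
\be
m_t({\bf z},{\bf p})\le\frac dt\,G_t({\bf p},{\bf z}).
\label{half}
\ee
We claim that the ratio of the two sides tends to one as $t\to0$, uniformly for ${\bf z}$ in compact subsets of the open disc.

Consider the bridge from ${\bf p}+rn$ to ${\bf z}$, with $0<r\le t$, conditioned to stay in the half-plane. It suffices to show that it stays in the disc with probability $1-o(1)$, uniformly in $r$. Its normal coordinate $Y_\perp$ is a three-dimensional Bessel bridge, that is, the modulus of a three-dimensional Brownian bridge. Its tangential coordinate $Y_\parallel$ is a Brownian bridge. By scaling and H\"older continuity, with probability $1-o(1)$ the centered parts of these Brownian bridges are bounded by $t^{1/7}t'^{1/3}$ at all times $t'\le t$.

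For $t'\ge t^{3/2}$, the position is then ${\bf p}+(t'/t)({\bf z}+o(1)-{\bf p})$. This lies in the disc by convexity.

For $t'\le t^{3/2}$, we have $|Y_\parallel|\le3t'^{1/3}$ and $Y_\perp<1$. Bessel bridges are monotone in their endpoints, so $Y_\perp$ dominates $\sqrt t\,{\bf e}(t'/t)$. By the Dvoretzky--Erd\H os test, $\inf_{0<t''\le1/2}{\bf e}(t'')/t''^{2/3}>0$ almost surely. Hence, with probability $1-o(1)$, $Y_\perp>9t'^{2/3}$ on this whole range. It follows that $Y_\perp^2+Y_\parallel^2<2Y_\perp$, which is the condition for being in the disc. Letting $r\to0$ proves the claim.

Finally, ${\cal C}_s({\bf p},{\bf p}')=\int m_{s/2}({\bf z},{\bf p})\,m_{s/2}({\bf z},{\bf p}')\,d{\bf z}$. The product $G_{s/2}({\bf p},{\bf z})G_{s/2}({\bf z},{\bf p}')$ equals $G_s({\bf p},{\bf p}')$ times a Gaussian density of variance $s/4$, centered at the midpoint of the chord. The midpoint stays in a compact subset of the disc, and there $d=|{\bf p}-{\bf p}'|^2/4$ for both ends. The claim controls the integral near the midpoint, and \eq{half} controls the rest. $\square$

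\section{Control of the remainder}

\emph{Proof of Lemma 4.} Let $\langle\cdot\rangle$ denote the mean under ${\bf Q}_u$. Let $\|x\|$ be the maximum of $|x_1|$ and $|x_2|$. Put $T=\tau_0(2F)^{2/3}\le C\eps^{-1/3}$ and $m=\eps^{2/5}$. All bounds below are uniform in $u\in{\cal U}$.

\emph{Pathwise bounds.} For $|x|\le1/4$, the integrand of $Y_1$ lies in $[0,3x^2/2]$ if $x\ge0$, and in $[0,2|x|]$ if $x<0$. We also have
\be
F\le C\kappa^2,\qquad |\tau_0-H|\le w+2\sigma+2{\cal A},\qquad {\cal A}\le\eps\|x\| .
\ee
Therefore, on ${\cal G}$,
\be
0\le Y_1\le C_1\|x\|\,\Xi,\qquad 0\le Y_2\le C\big[\|x\|\,\Xi+\eps^{-3}(\sigma+w)^2\big],
\label{Y}
\ee
where $C_1$ depends only on ${\cal U}$ and $(\eta_0,\phi_0)$. We now fix $\delta=\min(1/4,1/(2C_1))$. The other factors in \eq{rho} are bounded on ${\cal G}$, so
\be
\rho\le C\,{\bf 1}_{\cal G}\,e^{C_1\|x\|\Xi}\le Ce^{\Xi/2}.
\label{dom}
\ee

\emph{Exponential moments.} Inserting $e^{\theta\Xi}$ changes the parameters of $M$ from $(F,\kappa)$ to $((1-\theta)F,\sqrt{1-\theta}\,\kappa)$. Take $\theta=C_1m$. Since $m(1+T)\to0$, Lemma 3 and \eq{Lbounds} give $\langle e^{C_1m\Xi}\rangle\to1$. As $\Xi\ge0$, this means that
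\be
e^{C_1m\Xi}\to1\quad\text{in }L^1({\bf Q}_u).
\label{L1}
\ee
Changing $\kappa$ alone gives $\langle e^{\kappa^2\sigma/4}\rangle\le C$. So $\sigma/\eps^2$ is bounded in probability.

\emph{Large heights.} By Lemma 3 and \eq{Lbounds}, the normalization of ${\bf Q}_u$ satisfies
\be
\int_0^{h\eps^2}e^{-\kappa^2w/2}M(\tau_0+w)\,dw\ge\eps^{7/2}e^{-CT}/C .
\ee
Since $\tau\le\eps$ under ${\bf Q}_u$, it follows that
\be
\langle e^{\Xi/2};\,\|x\|>m\rangle\le C\eps^{-7/2}e^{CT}\,(\nu\otimes\nu)\big[e^{-\int{\cal V}(x)dt};\,\|x\|>m\big].
\ee
Here ${\cal V}=\kappa^2/4$ for $x<0$, and ${\cal V}=1/\eps+Fx/2$ for $x>0$. One piece has mass $\nu[e^{-\int{\cal V}}]\le2\sqrt2/\kappa$.

A piece that reaches $m$ must descend from $m$ to $m/2$. A piece that reaches $-m$ must return to $0$. By the strong Markov property and the Laplace transform of Brownian hitting times, these passages cost factors of at most
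\be
\exp\Big(-\frac m2\sqrt{\frac2\eps+\frac{Fm}2}\Big)\qquad\text{and}\qquad\exp\Big(-\frac{\kappa m}{\sqrt2}\Big).
\ee
We have $m/\sqrt\eps=\eps^{-1/10}$ and $\kappa m\asymp\eps^{-3/5}$. Also $T\le C\sqrt F\,\eps^{2/3}$, so $m\sqrt{Fm}\ge\eps^{-1/15}T/C$. Both exponents therefore exceed $\eps^{-1/15}(1+T)/C$ in absolute value, and
\be
\langle e^{\Xi/2};\,\|x\|>m\rangle\to0 .
\label{tail}
\ee

\emph{Conclusion.} With probability tending to one, $\|x\|\le m$, $m\Xi=o(1)$ and $\sigma+w=o(\eps^{3/2})$. Then ${\cal G}$ holds, $H/\tau_0\to1$ and $s/s_0\to1$. By \eq{Y}, also $Y_1,Y_2\to0$. Thus $\rho\to1$ in probability.

On $\{\|x\|\le m\}$, the variable $\rho$ is uniformly integrable by \eq{dom} and \eq{L1}. The complement contributes $o(1)$ by \eq{dom} and \eq{tail}. Hence $\langle|\rho-1|\rangle\to0$. $\square$

\end{document}
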